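\documentclass[12pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Ind}{\mathrm{Index}\,}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{Almost conformally flat submanifolds\\ and a problem of Shiohama and Xu}
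\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a quantitative form of Moore's theorem on conformally flat submanifolds, in its full range of codimensions and with the optimal exponent. For a compact submanifold $M^n$ of $\R^{n+k}$ with Weyl tensor $\W$ and traceless second fundamental form $\Phi$, the Betti numbers of degree $k<i<n-k$ are bounded by a dimensional constant times the M\"obius invariant $\int\|\W\|^{(n-k+1)/2}\|\Phi\|^{k-1}$. The case $k=1$ is the inequality of Onti and Vlachos. We obtain similar optimal inequalities for the deviation from constant curvature and from flatness. We also construct simply connected submanifolds of codimension two that collapse with bounded curvature and are not homotopy spheres. They answer a question of Shiohama and Xu in the negative.
\end{abstract}

\section{Introduction}

In low codimension the Gauss equation is rigid enough to let curvature restrict the topology of a submanifold. The oldest instance is the theorem of Tompkins \cite{To} that no compact flat $n$-manifold admits an isometric immersion in $\R^{2n-1}$; see also \cite{CK}. Its conformal counterpart is due to Moore \cite{Mo1}. A compact conformally flat submanifold $M^n$ of $\R^{n+k}$ has the homotopy type of a CW-complex without cells of dimension $k<i<n-k$.

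For hypersurfaces, such results have quantitative versions. Let $R$ be the curvature tensor of the induced metric $g$, let $\W$ be its Weyl tensor, and set
$$
\cZ=R-\frac{\scal}{2n(n-1)}\,g\varowedge g .
$$
For $n\geq3$, the tensor $\cZ$ vanishes exactly when the sectional curvature is constant. Shiohama and Xu \cite{SX} bounded the Betti numbers of degree $1\le i\le n-1$ of a compact Euclidean hypersurface by $\int\|\cZ\|^{n/2}$. Onti and Vlachos \cite{OV1} bounded those of degree $2\le i\le n-2$ by $\int\|\W\|^{n/2}$. The first of these papers raised the following problem, which we state as in \cite{OV2}.

\begin{problem}[Shiohama and Xu]
Given $n\geq3$, is there an $\varepsilon(n)>0$ such that every compact submanifold $M^n$ of $\R^{2n-1}$ with $\int_{M^n}\|\cZ\|^{n/2}\,dM<\varepsilon(n)$ is homeomorphic to $\Sp^n$?
\end{problem}

Partial answers were given in \cite{Vl,OV2}. The inequalities of \cite{OV2}, for both $\cZ$ and $\W$, add to the curvature integral the term $\int(S-\delta n^2H^2)_+^{n/2}$. Here $S$ is the squared norm of the second fundamental form, $H$ is the mean curvature and $1/n<\delta<1$. That term need not vanish on a conformally flat submanifold, so Moore's theorem is not recovered. The same is true of the bounds in \cite{SX2,OPV} by $\int\|\Phi\|^n$ and related integrals, where $\Phi$ is the traceless second fundamental form. This leaves the following

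\begin{question}
Which integral curvature bound turns Moore's theorem into an inequality in higher codimension, and how much extrinsic information must it contain?
\end{question}

We answer both the question and the problem. All manifolds are connected, oriented and without boundary, and norms are taken in the induced metric. We write $b_i(M^n;\F)$ for the $i$-th Betti number over an arbitrary field $\F$. The main result is the following.

\begin{theorem}\label{main}
For every $n\geq4$ there is a constant $c(n)>0$ such that every immersion $f\colon M^n\to\R^{n+k}$ of a compact manifold, with $1\le k\le (n-2)/2$, satisfies
\begin{equation}\label{mainineq}
\int_{M^n}\|\W\|^{\frac{n-k+1}{2}}\,\|\Phi\|^{k-1}\,dM\;\geq\; c(n)\sum_{i=k+1}^{n-k-1}b_i(M^n;\F).
\end{equation}
If the integral is less than $c(n)$, then $M^n$ has the homotopy type of a CW-complex without cells of dimension $k<i<n-k$. If in addition $M^n$ is $k$-connected, then it is homeomorphic to $\Sp^n$.

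The exponents are optimal. For $0\le q\le n$, an inequality of the form \eqref{mainineq} with integrand $\|\W\|^{(n-q)/2}\|\Phi\|^{q}$ holds for all such immersions if and only if $q\geq k-1$.
\end{theorem}

For $\W=0$ this is Moore's theorem, and for $k=1$ it is the inequality of \cite{OV1}. The integral vanishes precisely on conformally flat submanifolds. It is invariant under conformal changes of the ambient metric, so the theorem also holds in $\Sp^{n+k}$ and $\mathbb H^{n+k}$. H\"older's inequality gives the first consequence.

\begin{corollary}\label{holder}
Under the assumptions of Theorem \ref{main},
$$
\Big(\int_{M^n}\|\W\|^{n/2}\,dM\Big)^{\frac{n-k+1}{n}}\Big(\int_{M^n}\|\Phi\|^{n}\,dM\Big)^{\frac{k-1}{n}}\geq c(n)\sum_{i=k+1}^{n-k-1}b_i(M^n;\F).
$$
\end{corollary}

A minimal submanifold of the unit sphere has $\|\Phi\|^2=n(n-1)-\scal$. In that case the obstruction is intrinsic.

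\begin{corollary}
If a compact Riemannian manifold $M^n$ admits an isometric minimal immersion into the unit sphere $\Sp^{n+k}$, with $1\le k\le(n-2)/2$, then
$$
\int_{M^n}\|\W\|^{\frac{n-k+1}{2}}\big(n(n-1)-\scal\big)^{\frac{k-1}{2}}\,dM\geq c(n)\sum_{i=k+1}^{n-k-1}b_i(M^n;\F).
$$
\end{corollary}

The same method extends the inequality of Shiohama and Xu to higher codimension, and makes the theorem of Tompkins quantitative.

\begin{theorem}\label{second}
For every $n\geq3$ there is a constant $c_1(n)>0$ such that the following hold for every immersion $f\colon M^n\to\R^{n+k}$ of a compact manifold, with second fundamental form $\alpha$.
\begin{enumerate}
\item[(i)] If $1\le k\le n/2$, then
$$
\int_{M^n}\|\cZ\|^{\frac{n-k+1}{2}}\,\|\Phi\|^{k-1}\,dM\geq c_1(n)\sum_{i=k}^{n-k}b_i(M^n;\F).
$$
If the integral is less than $c_1(n)$, then $M^n$ has the homotopy type of a CW-complex without cells of dimension $k\le i\le n-k$.
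\item[(ii)] If $1\le k\le n-1$, then
$$
\int_{M^n}\|R\|^{\frac{n-k+1}{2}}\,\|\alpha\|^{k-1}\,dM\geq c_1(n)\sum_{i=0}^{n}b_i(M^n;\F).
$$
\end{enumerate}
Both inequalities fail, for every positive constant, if the exponents are replaced by $(n-q)/2$ and $q$ with $0\le q<k-1$.
\end{theorem}

Optimality is detected by products with short circles. Such a product was used in \cite{OV1} to show that the hypersurface inequality does not carry over to codimension two. For the same reason $\Sp^1(\epsilon)\times\Sp^{n-1}$ contradicts the literal statement of the problem of Shiohama and Xu. These examples have infinite fundamental group, and one could still hope for intrinsic inequalities on simply connected submanifolds. The next result excludes this.

\begin{theorem}\label{collapse}
Let $2\le k\le n/2$ and let $Y^{n-2k+1}$ be any compact embedded hypersurface of $\R^{n-2k+2}$. Then $M^n=\Sp^{2k-1}\times Y$ admits embeddings into $\R^{n+k}$ whose induced metrics have uniformly bounded sectional curvature and arbitrarily small volume. In particular, the $L^{n/2}$-norms of $R$, $\cZ$ and $\W$ can be made arbitrarily small.
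\end{theorem}

\begin{corollary}\label{negative}
For every $n\geq5$, the problem of Shiohama and Xu has a negative answer among simply connected embedded submanifolds of $\R^{n+2}$. For every $n\geq6$, the inequality
$$
\int_{M^n}\|\W\|^{n/2}\,dM\geq c\sum_{i=3}^{n-3}b_i(M^n;\F)
$$
fails in that class for all $c>0$.
\end{corollary}

To see this, take $M^n=\Sp^3\times\Sp^{n-3}$. For $n\geq7$ every finitely presented group occurs as the fundamental group of such an example in codimension two: let $Y$ be the boundary of a regular neighborhood of a finite $2$-complex. For $n=4k-2$ we obtain $\Sp^{2k-1}\times\Sp^{2k-1}\subset\R^{n+k}$, which has the highest connectivity that an $n$-manifold other than a homotopy sphere can have.

The proofs of Theorems \ref{main} and \ref{second} follow the Morse-theoretic scheme of \cite{CL,SX,OV1}. The new ingredient is algebraic. We give quantitative forms of Cartan's theorem on flat bilinear forms \cite{Ca} and of Moore's conformal analogue, with estimates that are linear in the curvature and uniform in the size of the second fundamental form. They come from a quantitative version of Moore's method of regular elements \cite{Mo2}. The collapse in Theorem \ref{collapse} is intrinsically of the kind introduced by Gromov \cite{Gr} and by Cheeger and Gromov \cite{CG}. The point here is its realization in codimension $k$.

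\begin{remark}
Two intrinsic questions remain open. We do not know whether examples as in Theorem \ref{collapse} exist with arbitrarily high connectivity in a fixed codimension. Nor do we know whether $\int\|\W\|^{n/2}$ alone controls the simplicial volume in low codimension.
\end{remark}

\section{Algebraic auxiliary results}

Let $V$ and $N$ be Euclidean vector spaces of dimensions $n$ and $k$, where $1\le k<n$. Both inner products are written $\<\cdot,\cdot\>$, and that of $V$ is also denoted by $g$. In this section $C$ stands for positive constants depending only on $n$, and $a=O(b)$ means $\|a\|\le Cb$.

The Kulkarni--Nomizu product of two symmetric bilinear forms on $V$ is
\begin{align*}
\phi\varowedge\psi(x_1,x_2,x_3,x_4)={}&\phi(x_1,x_3)\psi(x_2,x_4)+\phi(x_2,x_4)\psi(x_1,x_3)\\
&-\phi(x_1,x_4)\psi(x_2,x_3)-\phi(x_2,x_3)\psi(x_1,x_4).
\end{align*}
A symmetric bilinear form $\beta\colon V\times V\to N$ determines the algebraic curvature tensor
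$$
\sR(\beta)(x_1,x_2,x_3,x_4)=\<\beta(x_1,x_3),\beta(x_2,x_4)\>-\<\beta(x_1,x_4),\beta(x_2,x_3)\>.
$$
We use its two standard orthogonal decompositions
$$
\sR(\beta)=\sW(\beta)+\sL(\beta)\varowedge g=\sZ(\beta)+\tfrac12\kappa(\beta)\,g\varowedge g,
$$
where $\sW(\beta)$ is the Weyl part, $\sL(\beta)$ is the Schouten tensor and $\kappa(\beta)$ is the normalized scalar curvature. For every $\eta\in N$ we have
\begin{equation}\label{shift}
\sR(\beta-\eta g)=\sR(\beta)-\big(\<\beta,\eta\>-\tfrac12\|\eta\|^2g\big)\varowedge g.
\end{equation}
In particular, $\sW(\beta-\eta g)=\sW(\beta)$.

The traceless part of $\beta$ is denoted by $\mathring\beta$. For $\xi\in N$, let $\beta^\sharp(\xi)$ be the self-adjoint endomorphism associated with $\<\beta,\xi\>$. Its index is its number of negative eigenvalues. Finally,
$$
s_1(\beta)\geq\dots\geq s_n(\beta)\geq0
$$
are the singular values of the linear map $V\to\mathrm{Hom}(V,N)$, $x\mapsto\beta(x,\cdot)$.

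If a family of linear maps has maximal rank at some point, then its derivative there sends the kernel into the image. This is the basis of Moore's method. The following lemma replaces the rank by the singular values.

\begin{lemma}\label{regular}
Let $v\mapsto B_v$ be a polynomial map of degree at most three from $V$ to $\mathrm{Hom}(V,N)$. Then there is a unit vector $e\in V$ with the following property. Choose orthonormal bases $x_1,\dots,x_n$ of $V$ and $\xi_1,\dots,\xi_k$ of $N$ such that
$$
B_ex_j=\sigma_j\xi_j\ \text{ for } j\le k,\qquad B_ex_l=0\ \text{ for } l>k,\qquad \sigma_1\geq\dots\geq\sigma_k\geq0,
$$
and set $\sigma_l=0$ for $l>k$. If $B'$ is the derivative of $B$ at $e$ in the direction of a unit vector $z\perp e$, then
$$
|\<B'x_l,\xi_j\>|\le C\max\{\sigma_j,\sigma_l\}\quad\text{for all } j\le k,\ l\le n.
$$
\end{lemma}

\begin{proof}
Let $\Sigma$ be the unit sphere of $V$. For $1\le m\le k$, let $\mathcal P_m$ be the space of restrictions to $\Sigma$ of polynomial maps of degree at most $3m$ with values in $\mathrm{Hom}(\Lambda^mV,\Lambda^mN)$. We equip it with the maximum norm. Since $\mathcal P_m$ has finite dimension, this norm is equivalent to the $C^1$-norm.

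Let $I\subset\{1,\dots,k\}$. The function $(P_m)_{m\in I}\mapsto\max_\Sigma\prod_{m\in I}\|P_m\|$ is continuous on the product of the unit spheres of the spaces $\mathcal P_m$. It is positive, because a product of nonzero real analytic functions on the connected manifold $\Sigma$ is nonzero. By compactness it is at least $1/C$.

We apply this to the normalizations of those maps $Q_m(v)=\Lambda^mB_v$ that do not vanish identically on $\Sigma$. Each normalized factor is at most one, so we obtain $e\in\Sigma$ with
$$
\max_\Sigma\|Q_m\|\le C\|Q_m(e)\|\le C\sigma_1\cdots\sigma_m\quad\text{for all } 1\le m\le k.
$$
Hence every $m\times m$ minor of the matrix $(\<B_vx_l,\xi_j\>)$ has derivative $O(\sigma_1\cdots\sigma_m)$ at $e$ in the direction $z$.

Fix $j$ and $l$, and put $m=\min\{j,l,1+\mathrm{rank}\,B_e\}$. Then $\sigma_1\cdots\sigma_{m-1}>0$ and $\sigma_m=\max\{\sigma_j,\sigma_l\}$. Let $\Delta$ be the minor with rows $1,\dots,m-1,j$ and columns $1,\dots,m-1,l$. Let $\Delta_0$ be the leading principal minor of order $m-1$, with $\Delta_0=1$ if $m=1$. At $e$ the matrix defining $\Delta$ is $\mathrm{diag}(\sigma_1,\dots,\sigma_{m-1},b)$, where $0\le b\le\sigma_m$. Therefore
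$$
\Delta'=\sigma_1\cdots\sigma_{m-1}\<B'x_l,\xi_j\>+b\,\Delta_0'.
$$
Both $\Delta'$ and $b\Delta_0'$ are $O(\sigma_1\cdots\sigma_m)$. Dividing by $\sigma_1\cdots\sigma_{m-1}$ gives the assertion.
\end{proof}

Whenever Lemma \ref{regular} is applied, we write $\beta_j=\<\beta,\xi_j\>$. By Cartan's theorem, $\sR(\beta)=0$ implies $s_{k+1}(\beta)=0$. We need the following strengthening.

\begin{lemma}\label{flat}
Every symmetric bilinear form $\beta\colon V\times V\to N$ satisfies
$$
s_k(\beta)\,s_{k+1}(\beta)\le C\|\sR(\beta)\|.
$$
\end{lemma}

\begin{proof}
We apply Lemma \ref{regular} to $B_v=\beta(v,\cdot)$. Since $B'=\beta(z,\cdot)$, we get
\begin{equation}\label{f1}
|\beta_j(z,x_l)|\le C\max\{\sigma_j,\sigma_l\}
\end{equation}
for unit vectors $z\perp e$. The estimate is obvious for $z=e$, so it holds for every unit vector $z$.

Fix a number $r>\|\sR(\beta)\|$ and indices $j\le k\le l$. We have
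$$
\sR(\beta)(e,z,x_j,x_l)=\sigma_j\beta_j(z,x_l)-\<\beta(e,x_l),\beta(z,x_j)\>.
$$
The last inner product vanishes if $l>k$. If $l=k$, it equals $\sigma_k\beta_k(z,x_j)$, which is $O(\sigma_k\sigma_j)$ by \eqref{f1}. In both cases
\begin{equation}\label{f2}
\sigma_j|\beta_j(z,x_l)|\le r+C\sigma_j\sigma_l.
\end{equation}
Let $t=\max\{\sigma_k,\sqrt r\}$. If $\sigma_j\geq t$, then \eqref{f2} gives $|\beta_j(z,x_l)|\le r/t+C\sigma_l$. If $\sigma_j<t$, then $t=\sqrt r$, and \eqref{f1} gives $|\beta_j(z,x_l)|\le C\sqrt r=Cr/t$. Thus
$$
\|\beta(x_l,\cdot)\|\le C(r/t+\sigma_l)\quad\text{for all } l\geq k.
$$
The min-max characterization of singular values yields
$$
s_{k+1}(\beta)\le Cr/t\qquad\text{and}\qquad s_k(\beta)\le C(r/t+\sigma_k)\le Ct.
$$
We multiply these inequalities and let $r$ decrease to $\|\sR(\beta)\|$.
\end{proof}

The next proposition is the main algebraic step. Its first part says that, after subtracting an umbilical form, the whole curvature tensor is controlled by its Weyl part.

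\begin{proposition}\label{umbilic}
Let $\beta\colon V\times V\to N$ be a symmetric bilinear form.
\begin{enumerate}
\item[(i)] If $k\le n-3$, there is a unit vector $y\in V$ such that $\eta=\beta(y,y)$ satisfies
$$
\|\sR(\beta-\eta g)\|\le C\|\sW(\beta)\|.
$$
\item[(ii)] If $k\le n-2$, there is a unit vector $y\in V$ such that $\eta=\beta(y,y)$ satisfies
$$
\|\<\beta,\eta\>-\kappa(\beta)g\|\le C\|\sZ(\beta)\|.
$$
\end{enumerate}
\end{proposition}

\begin{proof}
All vectors of $V$ that appear in estimates have unit length. We apply Lemma \ref{regular} to
$$
B_vx=\beta(v,x)-\<v,x\>\beta(v,v).
$$
Since $B_ee=0$, the subspace
$$
D=\ker B_e\cap e^\perp=\{u\in e^\perp:\beta(e,u)=0\}
$$
has dimension at least $n-k-1$. For $u\in D$ and $z\perp e$ we have $B'u=\beta(u,z)-\<u,z\>\beta(e,e)$. As $u$ is a combination of those $x_l$ for which $\sigma_l=0$, the lemma gives
\begin{equation}\label{u1}
\beta_j(u,z)-\<u,z\>\beta_j(e,e)=O(\sigma_j),\qquad u\in D,\ z\perp e.
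\end{equation}
If $\sigma_j>0$, then $x_j\perp\ker B_e$. Hence $x_j\perp e$ and $\beta(e,x_j)=\sigma_j\xi_j$, so that
\begin{equation}\label{u2}
\sigma_j\beta_j(u,z)=\sR(\beta)(e,z,x_j,u),\qquad u\in D,\ z\in V.
\end{equation}
We take for $y$ any unit vector of $D$.

\smallskip
(i) Replacing $\beta$ by $\beta-\beta(y,y)g$ changes neither $\sW(\beta)$ nor the restriction of $B$ to the unit sphere. So we may assume that $\beta(y,y)=0$. Put $w=\|\sW(\beta)\|$, $\sR=\sR(\beta)$ and $\sL=\sL(\beta)$. We must show that $\sL=O(w)$.

Taking $u=z=y$ in \eqref{u1}, and then using \eqref{u1} again together with $\beta(u,e)=0$, we find
\begin{equation}\label{u3}
\beta_j(e,e)=O(\sigma_j)\quad\text{and}\quad\beta_j(u,z)=O(\sigma_j),\qquad u\in D,\ z\in V.
\end{equation}
Since $\dim D\geq2$, for each $u\in D$ there is $u'\in D$ with $u'\perp u$. Then $0=\sR(e,u',u,u')=\sL(e,u)+O(w)$, that is,
\begin{equation}\label{u4}
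\sL(e,u)=O(w),\qquad u\in D.
\end{equation}
For $\sigma_j>0$, equations \eqref{u2} and \eqref{u4} give
\begin{align*}
\sigma_j\beta_j(u,z)&=\sL(e,x_j)\<z,u\>-\sL(e,u)\<z,x_j\>+O(w)\\
&=\sL(e,x_j)\<z,u\>+O(w).
\end{align*}
The choice $u=z=y$ shows that $\sL(e,x_j)=O(w)$. Hence $\sigma_j\beta_j(u,z)=O(w)$ for all $u\in D$ and $z\in V$, and this is trivial when $\sigma_j=0$. Combining it with \eqref{u3} and summing over $j$, we obtain
\begin{equation}\label{u5}
\|\beta(u,z)\|^2=O(w)\quad\text{and}\quad\<\beta(u,z),\beta(e,e)\>=O(w),\qquad u\in D,\ z\in V.
\end{equation}

By the first estimate in \eqref{u5}, $\sR(y,a,y,b)=-\<\beta(y,a),\beta(y,b)\>=O(w)$. This means that
\begin{equation}\label{u6}
\sL(a,b)+\sL(y,y)\<a,b\>=O(w),\qquad a,b\perp y.
\end{equation}
By the second, $\sR(e,u,e,z)=\<\beta(e,e),\beta(u,z)\>=O(w)$. This means that
\begin{equation}\label{u7}
\sL(u,z)+\sL(e,e)\<u,z\>=O(w),\qquad u\in D,\ z\perp e.
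\end{equation}
Choose $u\in D$ with $u\perp y$. By \eqref{u7} the sum $\sL(u,u)+\sL(e,e)$ is $O(w)$, and by \eqref{u6} it equals $-2\sL(y,y)+O(w)$. Thus $\sL(y,y)=O(w)$, and \eqref{u6} shows that $\sL=O(w)$ on $y^\perp\times y^\perp$. Finally, $\sL(y,e)=O(w)$ by \eqref{u4}, and $\sL(y,z)=O(w)$ for $z\perp e,y$ by \eqref{u7}. This proves (i).

\smallskip
(ii) Put $\zeta=\|\sZ(\beta)\|$ and $\kappa=\kappa(\beta)$. If $\sigma_j>0$, then $e\perp x_j,y$, and so $g\varowedge g(e,z,x_j,y)=0$. Therefore \eqref{u2} gives $\sigma_j\beta_j(y,z)=O(\zeta)$ for all $j$ and all $z\in V$. By \eqref{u1} and $\beta(y,e)=0$, the $j$-th components of $\eta-\beta(e,e)$ and of $\beta(y,a)$, for $a\perp y$, are $O(\sigma_j)$. Consequently,
$$
\|\beta(y,a)\|^2=O(\zeta)\ \text{ for } a\perp y,\qquad
\<\eta-\beta(e,e),\beta(y,z)\>=O(\zeta)\ \text{ for } z\in V.
$$
For $a,b\perp y$ and $z\in V$ it follows that
\begin{align*}
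\<\eta,\beta(a,b)\>&=\sR(\beta)(y,a,y,b)+O(\zeta)=\kappa\<a,b\>+O(\zeta),\\
\<\eta,\beta(y,z)\>&=\sR(\beta)(e,y,e,z)+O(\zeta)=\kappa\<y,z\>+O(\zeta).
\end{align*}
These two estimates prove (ii).
\end{proof}

We can now bound the determinants that occur in the total curvature.

\begin{proposition}\label{det}
Let $\beta\colon V\times V\to N$ be a symmetric bilinear form, let $\xi\in N$ be a unit vector, and set $A=\beta^\sharp(\xi)$ and $p=(n-k+1)/2$.
\begin{enumerate}
\item[(i)] We always have $|\det A|\le C\|\beta\|^{k-1}\|\sR(\beta)\|^p$.
\item[(ii)] If $k\le n-3$ and $k<\Ind A<n-k$, then $|\det A|\le C\|\mathring\beta\|^{k-1}\|\sW(\beta)\|^p$.
\item[(iii)] If $k\le n-2$ and $k\le\Ind A\le n-k$, then $|\det A|\le C\|\mathring\beta\|^{k-1}\|\sZ(\beta)\|^p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Given $\eta\in N$, write $\gamma=\beta-\eta g$, $s_i=s_i(\gamma)$ and $\lambda=\<\eta,\xi\>$. Then $A=\gamma^\sharp(\xi)+\lambda I$. There is an orthonormal basis $v_1,\dots,v_n$ of $V$ with $\|\gamma(v_i,\cdot)\|=s_i$, and Hadamard's inequality gives
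\begin{equation}\label{d1}
|\det A|\le\prod_{i=1}^n(s_i+|\lambda|).
\end{equation}
Moreover, $\|\gamma^\sharp(\xi)x\|\le s_m\|x\|$ on a subspace of dimension $n-m+1$. If $|\lambda|>s_m$, then $A$ is definite on that subspace, and its index is at most $m-1$ or at least $n-m+1$. Thus
\begin{equation}\label{d2}
m\le\Ind A\le n-m\quad\text{implies}\quad|\lambda|\le s_m.
\end{equation}
If $|\lambda|\le s_{k+1}$, then \eqref{d1} and Lemma \ref{flat} yield
\begin{equation}\label{d3}
|\det A|\le2^ns_1^{k-1}s_ks_{k+1}^{n-k}\le2^ns_1^{k-1}(s_ks_{k+1})^p\le C\|\gamma\|^{k-1}\|\sR(\gamma)\|^p.
\end{equation}
Taking $\eta=0$ proves (i).

In the other two parts we take $\eta=\beta(y,y)$ from Proposition \ref{umbilic}. Then $\gamma=\mathring\beta-\mathring\beta(y,y)g$, so $\|\gamma\|\le C\|\mathring\beta\|$. In part (ii), we have $|\lambda|\le s_{k+1}$ by \eqref{d2}, and the assertion follows from \eqref{d3} and Proposition \ref{umbilic}(i).

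For part (iii), put $\zeta=\|\sZ(\beta)\|$ and $\kappa=\kappa(\beta)$. Evaluating the estimate of Proposition \ref{umbilic}(ii) at $(y,y)$ gives $\|\eta\|^2=\kappa+O(\zeta)$. That estimate and \eqref{shift} then show that
\begin{equation}\label{d4}
\<\gamma,\eta\>=O(\zeta)\quad\text{and}\quad\sR(\gamma)=O(\zeta).
\end{equation}

Suppose first that $\|\eta\|^2\le\zeta$. Then $\kappa=O(\zeta)$, and hence $\sR(\beta)=O(\zeta)$. The tensor $\sR(\beta)$ differs from $\sR(\gamma)+\<\gamma,\eta\>\varowedge g$ by a multiple of $g\varowedge g$. Therefore
$$
\|\eta\|^2\le\zeta\le C\big(\|\gamma\|^2+\|\eta\|\|\gamma\|\big).
$$
It follows that $\|\eta\|\le C\|\gamma\|$, and so $\|\beta\|\le C\|\mathring\beta\|$. Now (iii) follows from (i).

Suppose next that $\|\eta\|^2>\zeta$. By \eqref{d4}, the component of $\gamma$ in the direction of $\eta$ is $O(\sqrt\zeta)$. The remaining component $\gamma'$ takes values in a space of dimension $k-1$ and satisfies $\sR(\gamma')=O(\zeta)$. If $k=1$, then $\gamma'=0$. Otherwise Lemma \ref{flat} gives $s_k(\gamma')^2\le s_{k-1}(\gamma')s_k(\gamma')\le C\zeta$. In either case $s_k=s_k(\gamma)\le C\sqrt\zeta$. By \eqref{d2} we have $|\lambda|\le s_k$, and \eqref{d1} gives
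$$
|\det A|\le2^ns_1^{k-1}s_k^{n-k+1}\le C\|\mathring\beta\|^{k-1}\zeta^p.
$$
This proves (iii).
\end{proof}

\section{The proofs}

We first recall how total curvature counts critical points; see \cite{CL,SX}. Let $f\colon M^n\to\R^{n+k}$ be an immersion of a compact manifold. Denote its unit normal bundle by $UN_f$, with natural volume element $d\Sigma$, and its shape operators by $A_\xi=\alpha^\sharp(\xi)$. By the Gauss equation, $R=\sR(\alpha)$, $\W=\sW(\alpha)$ and $\cZ=\sZ(\alpha)$.

For $u\in\Sp^{n+k-1}$, a point of $M^n$ is critical for the height function $h_u=\<f,u\>$ exactly when $u$ is normal there. The Hessian at such a point is $A_u$. The Gauss map $UN_f\to\Sp^{n+k-1}$, $(x,\xi)\mapsto\xi$, has Jacobian $|\det A_\xi|$. By Sard's theorem, $h_u$ is a Morse function for almost every $u$. If $\mu_i(u)$ is its number of critical points of index $i$, the area formula gives
\begin{equation}\label{area}
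\int_{\Sp^{n+k-1}}\mu_i(u)\,du=\int_{\{\Ind A_\xi=i\}}|\det A_\xi|\,d\Sigma.
\end{equation}
By Morse theory \cite{Mi}, $M^n$ has the homotopy type of a CW-complex with $\mu_i(u)$ cells of dimension $i$. In particular, $\mu_i(u)\geq b_i(M^n;\F)$.

\begin{proof}[Proof of Theorem \ref{main}]
The assumption $1\le k\le(n-2)/2$ implies $k\le n-3$. We sum \eqref{area} over $k<i<n-k$, apply Proposition \ref{det}(ii), and integrate along the fibers of $UN_f$. Since $k$ takes finitely many values for each $n$, there is $c(n)>0$ such that
\begin{equation}\label{average}
\int_{M^n}\|\W\|^{\frac{n-k+1}{2}}\|\Phi\|^{k-1}\,dM\geq\frac{c(n)}{\Vol(\Sp^{n+k-1})}\int_{\Sp^{n+k-1}}\sum_{i=k+1}^{n-k-1}\mu_i(u)\,du.
\end{equation}
Inequality \eqref{mainineq} follows.

Assume that the left side of \eqref{average} is less than $c(n)$. Then some Morse function $h_u$ has no critical points of index $k<i<n-k$, which gives the required CW-complex. If $M^n$ is also $k$-connected, then $H_i(M^n;\Z)=0$ for $0<i<n-k$. By Poincar\'e duality the same holds for $n-k\le i<n$. Hence $M^n$ is a homotopy sphere, and it is homeomorphic to $\Sp^n$ by the theorems of Smale ($n\geq5$) and Freedman ($n=4$).

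It remains to prove the last assertion. Since $\W=\sW(\Phi)$, we have $\|\W\|\le C\|\Phi\|^2$. Therefore \eqref{mainineq} implies the corresponding inequality for every $q\in[k-1,n]$.

Now let $0\le q<k-1$. Fix a compact hypersurface $X^{n-k+1}\subset\R^{n-k+2}$, and for $0<\epsilon<1$ consider the product with $k-1$ circles
\begin{equation}\label{product}
M_\epsilon=\Sp^1(\epsilon)\times\dots\times\Sp^1(\epsilon)\times X\subset\R^{2k-2}\times\R^{n-k+2}=\R^{n+k}.
\end{equation}
Its curvature tensor is that of $X$, its second fundamental form has norm at most a constant times $1/\epsilon$, and its volume is $(2\pi\epsilon)^{k-1}\Vol(X)$. Hence
\begin{equation}\label{decay}
\int_{M_\epsilon}\|R\|^{\frac{n-q}{2}}\|\alpha\|^q\,dM\le\mathrm{const}\cdot\epsilon^{k-1-q}\longrightarrow0\quad\text{as }\epsilon\to0.
\end{equation}
The same holds with $\W$ and $\Phi$ in place of $R$ and $\alpha$. Choose $X$ diffeomorphic to $\Sp^d\times\Sp^{n-k+1-d}$, where $d=\lfloor n/2\rfloor$. Then $b_d(M_\epsilon;\F)>0$ and $k<d<n-k$. So the inequality with exponent $q$ fails for every positive constant.
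\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
In part (i), the assumptions $n\geq3$ and $k\le n/2$ imply $k\le n-2$. We sum \eqref{area} over $k\le i\le n-k$, apply Proposition \ref{det}(iii), and conclude as above. For part (ii), we sum over all $i$ and apply Proposition \ref{det}(i).

Optimality follows from \eqref{product} and \eqref{decay}. In part (i) we take $X$ as in the previous proof, noting that $k\le d\le n-k$. In part (ii) any $X$ will do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{collapse}]
Put $m=n-2k+1$, and let $\nu$ and $A$ be the unit normal field and the shape operator of $Y^m\subset\R^{m+1}$. After a homothety, we may assume that $\|A\|\le1/2$ and that $(y,t)\mapsto y+t\nu(y)$ is an embedding of $Y\times(-2,2)$. In this proof, $C$ denotes constants that may depend on $Y$ and $k$, but not on the parameter $L>k$ below or on the point under consideration.

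We regard $M^n$ as $\Sp^{2k-1}(\sqrt L)\times Y$, where $\Sp^{2k-1}(\sqrt L)\subset\C^k$. For $w=(w_1,\dots,w_k)$ in this sphere we write $t_j=|w_j|^2$, so that $t_1+\dots+t_k=L$. Define $f_L\colon M^n\to\C^k\times\R^{m+1}\times\R^{k-2}=\R^{n+k}$ by
$$
f_L(w,y)=\big(e^{-t_1}w_1,\dots,e^{-t_k}w_k,\ Ly+t_1\nu(y),\ t_2,\dots,t_{k-1}\big).
$$
Since $0\le t_1\le L$, the last two groups of coordinates determine $y$ and all the $t_j$ smoothly. The first group then determines $w$. Thus $f_L$ has a smooth left inverse and is an embedding. The induced metric is
\begin{equation}\label{metric}
g_L=h+\sum_{j=1}^{k-1}dt_j^2+\sum_{j=1}^k\big|d(e^{-t_j}w_j)\big|^2,\qquad h=L^2\Big\|\Big(I-\frac{t_1}{L}A\Big)dy\Big\|^2.
\end{equation}
Let $\rho(t)=\sqrt t\,e^{-t}$. Where $w_j\neq0$, we set $\varphi_j=\arg w_j$ and have
\begin{equation}\label{polar}
\big|d(e^{-t_j}w_j)\big|^2=\rho'(t_j)^2dt_j^2+\rho(t_j)^2d\varphi_j^2.
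\end{equation}

We first bound the curvature at an arbitrary point $x\in M^n$. Call an index $j$ small if $t_j(x)\le1$, and large otherwise. Since $L>k$, there is a large index $l$. Near $x$ we use the following coordinates:
\begin{itemize}
\item normal coordinates on $Y$, multiplied by $L$;
\item the real and imaginary parts of $w_j$, for each small $j$;
\item the function $t_j$, for each large $j\neq l$;
\item the function $\theta_j=\rho(t_j(x))\,\varphi_j$, for each large $j$.
\end{itemize}
Every $t_j$, including $t_l=L-\sum_{j\neq l}t_j$, is a polynomial of degree at most two in these coordinates, and its derivatives at $x$ are bounded by $C$. For large $j$, the last term of \eqref{polar} becomes
$$
\Big(\frac{\rho(t_j)}{\rho(t_j(x))}\Big)^2d\theta_j^2.
$$
On $[1,\infty)$ we have $|\rho^{(i)}|\le C\rho\le C$ for $0\le i\le3$. It follows that the coefficients of $g_L$, and their derivatives up to order two, are bounded by $C$ at $x$.

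The metric is also bounded below at $x$. Indeed, $h$ is at least one quarter of the Euclidean metric in the coordinates on $Y$. By \eqref{metric} and $dt_k=-\sum_{j<k}dt_j$, every $dt_j$ has $g_L$-norm at most $C$. By \eqref{polar}, every $d\theta_j$ has $g_L$-norm at most one at $x$. For small $j$, the identity
$$
dw_j=e^{t_j}d(e^{-t_j}w_j)+w_j\,dt_j
$$
shows that $dw_j$ has $g_L$-norm at most $C$ at $x$. Thus the inverse of the coefficient matrix of $g_L$ is bounded by $C$ at $x$. The coordinate expression of the curvature tensor now gives $\|R\|\le C$ at $x$, and therefore on all of $M^n$.

We finally estimate the volume, working on the set of full measure where all $w_j$ are nonzero. There we use the variables $y,t_1,\dots,t_{k-1},\varphi_1,\dots,\varphi_k$. The block of $g_L$ in the variables $t_1,\dots,t_{k-1}$ arises from the identity by adding the rank one forms $\rho'(t_j)^2dt_j^2$, $1\le j\le k$. Each addition multiplies the determinant by at most $1+k\rho'(t_j)^2$. Since $2\rho\rho'=(1-2t)e^{-2t}$, we have
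$$
\rho(t)\big(1+k\rho'(t)^2\big)^{1/2}\le Ce^{-t/2}\quad\text{for all } t>0.
$$
Using $t_1+\dots+t_k=L$, we conclude that
$$
\Vol(M^n,g_L)\le CL^{m+k-1}e^{-L/2}.
$$
The right side tends to zero as $L\to\infty$, which completes the proof.
\end{proof}

\end{document}
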